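\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[letterpaper,margin=1in]{geometry}
\parskip\smallskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\epsilon{\varepsilon}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Wgt}{\mathsf{Wgt}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\MTF}{\mathrm{MTF}}

\begin{document}
\title[Moduli of continuity from one-point estimates]{Moduli of continuity in Poissonian last passage percolation from one-point estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scaled geodesics in Poissonian last passage percolation are called \emph{polymers}, and their scaled energies are called \emph{weights}. Hammond and Sarkar showed that polymer fluctuation over a short time $t$ is governed by the modulus $t^{2/3}(\log t^{-1})^{1/3}$, and change in weight by the modulus $t^{1/3}(\log t^{-1})^{2/3}$. We give short proofs of their three theorems and of their lower bound on the tail of transversal fluctuation. The only estimates about the model that we import are those of Baik, Deift and Johansson for a single passage time. The main device is a crossing inequality: if a polymer is far from its chord at the middle of its lifetime, then one of six weights with deterministic endpoints is atypical. This removes the need for the interval-to-interval estimates, and the global and local fluctuation theorems, on which the original proofs rest.
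\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The scaling theory of Kardar, Parisi and Zhang \cite{KPZ} assigns the exponent one-third to the height fluctuations of a planar growth model, and two-thirds to the transversal scale on which they occur. For Poissonian last passage percolation, the first exponent was established by Baik, Deift and Johansson \cite{BDJ}, and the second by Johansson \cite{J}. Hammond and Sarkar \cite{HS} found the logarithmic corrections that appear when one asks for the largest fluctuation in a region of unit scaled size.

Such questions involve a continuum of endpoints, whereas the estimates of \cite{BDJ} concern one pair. In \cite{HS}, this gap is bridged by three multi-scale results adapted from \cite{BSS14,BSS19}. We show here that none of them is needed. By exchanging pieces of crossing paths, each question can be reduced to a few weights with deterministic endpoints.

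\subsection{The model and the main results}

Let $\Pi$ be a rate one Poisson point process on $\R^2$. Write $L(r)$ for the greatest number of its points on an increasing path from $(0,0)$ to $(r,r)$.

\subsubsection{Scaled coordinates, weights and polymers}
For real $n>0$, let $\Pi_n$ be the image of $\Pi$ under
\[
T_n(a,b)=\Big(\frac{a-b}{2n^{2/3}},\frac{a+b}{2n}\Big).
\]
The second coordinate is called time. For $u=(x_1,t_1)$ and $v=(x_2,t_2)$, write $u\preceq v$ if $t_1<t_2$ and $|x_2-x_1|\le n^{1/3}(t_2-t_1)$. A \emph{path} from $u$ to $v$ is an $n^{1/3}$-Lipschitz function $f$ on the \emph{lifetime} $[t_1,t_2]$ with $f(t_1)=x_1$ and $f(t_2)=x_2$. Its graph is the image under $T_n$ of an increasing curve. Its \emph{weight} is
\[
\W(f)=n^{-1/3}\Big(\#\big\{t\in[t_1,t_2):(f(t),t)\in\Pi_n\big\}-2n(t_2-t_1)\Big).
\]
Let $\W(u,v)$ be the maximum weight of a path from $u$ to $v$, and call a path \emph{optimal} if it attains this maximum. A \emph{polymer} is an optimal path whose graph is piecewise affine with all corners in $\Pi_n$. Straightening a path between the Poisson points it visits cannot lower its weight, so these are the weights and polymers of \cite{HS}.

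The next four statements are Theorems 1.1--1.3 and Proposition 1.4 of \cite{HS}.

\begin{theorem}\label{t:one}
For $n\in\N$, let $\rho_n$ be a polymer from $(0,0)$ to $(0,1)$, selected by any measurable rule; for instance, the leftmost or the rightmost one.
\begin{itemize}
\item[(a)] The sequence $\{\rho_n\}$ is tight in $(C[0,1],\|\cdot\|_\infty)$.
\item[(b)] For a universal constant $C$, every subsequential weak limit $\rho_*$ almost surely satisfies
\[
\limsup_{t\searrow0}\ \sup_{0\le z\le1-t}\frac{|\rho_*(z+t)-\rho_*(z)|}{t^{2/3}(\log t^{-1})^{1/3}}\le C .
\]
\end{itemize}
\end{theorem}

\subsubsection{Short polymers}
The \emph{transversal fluctuation} $\TF(f)$ of a path is the supremum of $|f-\bar f|$, where $\bar f$ is the affine function with the same endpoints. Fix $\psi>0$. Call a pair of points $(x_1,t_1),(x_2,t_2)$ in $[-1,1]\times[0,1]$ \emph{$t$-admissible} if $0<t_2-t_1\le t$ and $|x_2-x_1|\le\psi(t_2-t_1)$. For $n>\psi^3$, let $\MTF_n(t)$ be the supremum of $\TF(\rho)$ over all polymers $\rho$ with $t$-admissible endpoints.

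\begin{theorem}\label{t:two}
There are constants $0<c<C<\infty$ such that, for every $\psi>0$,
\[
\lim_{t\searrow0}\ \liminf_{n\to\infty}\ \P\bigg(c\le\frac{\MTF_n(t)}{t^{2/3}(\log t^{-1})^{1/3}}\le C\bigg)=1 .
\]
\end{theorem}

\subsubsection{The weight profile}
For $z\in[1,2]$, set $Y_n(z)=\W\big((0,0),(0,z)\big)=n^{-1/3}\big(L(nz)-2nz\big)$. Almost surely, $z\mapsto L(nz)$ is a nondecreasing step function with jumps of size one. Let $\Wgt_n\in C[1,2]$ interpolate $Y_n$ linearly between $1$, the successive jump times, and $2$. Then
\begin{equation}\label{e:mod}
\|\Wgt_n-Y_n\|_\infty\le n^{-1/3}.
\end{equation}

\begin{theorem}\label{t:three}
The sequence $\{\Wgt_n\}_{n\in\N}$ is tight in $(C[1,2],\|\cdot\|_\infty)$. There are constants $0<c<C<\infty$ such that, for every subsequential weak limit $\Wgt_*$, the ratio
\[
M(t)=\sup_{1\le z\le2-t}\frac{|\Wgt_*(z+t)-\Wgt_*(z)|}{t^{1/3}(\log t^{-1})^{2/3}}
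\]
almost surely satisfies $c\le\liminf_{t\searrow0}M(t)\le\limsup_{t\searrow0}M(t)\le C$.
\end{theorem}

The lower bound in Theorem~\ref{t:two} comes from the following tail estimate.

\begin{proposition}\label{p:low}
There are positive constants $c^*,n_0,s_0,\alpha_0$ such that, if $h=t_2-t_1>0$, $nh\ge n_0$ and $s_0\le s\le\alpha_0(nh)^{1/3}$, then
\[
\P\big(\text{every polymer $\rho$ from $(0,t_1)$ to $(0,t_2)$ has }\TF(\rho)\ge sh^{2/3}\big)\ge e^{-c^*s^3}.
\]
\end{proposition}

\subsection{The idea of the proofs}
Suppose that a polymer from $u$ to $v$, of unit duration, passes to the right of the point $p$ at distance $a$ from the middle of its chord. Translate the chord horizontally to a segment $u'v'$ through $p$. The polymer crosses the best route from $u'$ to $v'$ via $p$ twice, and exchanging the pieces between the crossings gives
\[
\W(u,v)-\W(u,p)-\W(p,v)\ \le\ \W(u',v')-\W(u',p)-\W(p,v').
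\]
The left side is the cost of a detour through $p$, and is typically of order $a^2$. On the right, $p$ lies on the chord, and the cost is typically of order one. One of the six weights must therefore deviate by order $a^2$, which has probability at most $Ce^{-ca^3}$. We never need to know where the polymer actually is.

Applying this bound on all dyadic intervals gives Theorem~\ref{t:one}. A similar exchange bounds an increment of $Y_n$ by five weights with deterministic endpoints. For Proposition~\ref{p:low}, we use one polymer as a barrier for another, and obtain an inequality in which the unknown probability appears on both sides.

\subsection{Earlier work}
A union bound over the possible locations of a polymer, as in \cite{J}, loses a power of $n$. The usual remedy is to estimate weights uniformly as their endpoints range over intervals. This is done by a multi-scale argument in \cite[Section 10]{BSS14}; see also \cite[Appendix C]{BGZ}. The proofs in \cite{HS} use these estimates, together with the global fluctuation bound \cite[Theorem 11.1]{BSS14} and the local fluctuation bound \cite[Theorem 2]{BSS19}.

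Two other routes have since appeared. For exponential weights, cubic tail bounds on transversal fluctuation follow from couplings with the stationary model \cite{EJS}. The modulus in Theorem~\ref{t:one} holds for geodesics in the directed landscape \cite[Proposition 12.3]{DOV}, which is the scaling limit of the present model \cite{DV}; that route requires the construction of the limit and the proof of convergence.

The exchange of crossing paths is classical, and underlies the familiar quadrangle inequality. We do not know of an earlier use of it to obtain Corollary~\ref{c:mid}. Several other steps are borrowed, and are proved again below.
\begin{itemize}
\item Section~\ref{s:one} passes from midpoints to a modulus of continuity by the scheme of Dauvergne, Ortmann and Vir\'ag in \cite[Proposition 12.3]{DOV}. Lemma~\ref{l:dyadic} is the standard L\'evy--Ciesielski summation.
\item The mesh of vertical polymers in Section~\ref{s:two}, the use of independent strips for the lower bounds in Theorems~\ref{t:two} and~\ref{t:three}, and the plan of stepping back to time $z-t$ in Section~\ref{s:three} come from \cite{HS}.
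\item The superadditivity argument for Lemma~\ref{l:tail}(ii) is known; see \cite{GH}.
\item Section~\ref{s:low} uses the detour of \cite{HS}, in the point-to-point form given by Agarwal \cite{A}; comparison with a disjoint cylinder goes back to \cite{J}. Our barrier step replaces the case analysis of \cite{HS} and the construction of a confined heavy path in \cite{A}.
\end{itemize}

\subsection{Organization}
Section~\ref{s:input} records the one-point estimates, and Section~\ref{s:tools} contains the crossing inequality and two elementary tools. Theorems~\ref{t:one}, \ref{t:two} and~\ref{t:three} are proved in Sections~\ref{s:one}, \ref{s:two} and~\ref{s:three}. Proposition~\ref{p:low} is proved in Section~\ref{s:low}, which depends only on Section~\ref{s:input} and Lemma~\ref{l:order}. The letter $C$ denotes a universal constant that may change from line to line.

\section{Scaling and the input from integrable probability}\label{s:input}

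The following is the only result about the model that we quote.

\begin{theorem}[Baik, Deift and Johansson]\label{t:bdj}
\leavevmode
\begin{itemize}
\item[(a)] As $r\to\infty$, $r^{-1/3}(L(r)-2r)$ converges in law to the GUE Tracy--Widom distribution, whose support is $\R$.
\item[(b)] There are constants $c_0\in(0,1)$, $C_0$ and $r_0$ such that, for $r\ge r_0$ and $0\le s\le c_0r^{2/3}$,
\[
\P\big(|L(r)-2r|\ge sr^{1/3}\big)\le C_0e^{-c_0s^{3/2}}.
\]
\end{itemize}
\end{theorem}

Both parts are contained in \cite[Lemma 7.1]{BDJ}, and are recorded in \cite[(1.3)--(1.5)]{J}. There they are phrased in terms of $\P(L(r)\le k)$ and the variable $2^{1/3}(k+1)^{-1/3}(k+1-2r)$, which is comparable to $\pm s$ in the above range. Bounded values of $s$ are absorbed by $C_0$.

\noindent{\bf Symmetry and scaling.}
The law of $\Pi_n$ is invariant under translations and under $x\mapsto-x$. For $h>0$, the map $(x,t)\mapsto(h^{-2/3}x,h^{-1}t)$ takes the model with parameter $n$ to the one with parameter $nh$, and multiplies weights by $h^{-1/3}$. Weight is additive under concatenation of paths. Hence
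\begin{equation}\label{e:super}
\W(u,v)\ge\W(u,p)+\W(p,v)\qquad\text{for }u\preceq p\preceq v .
\end{equation}

\noindent{\bf Curvature.}
Let $u\preceq v$ and $v-u=(d,h)$. The rectangle with corners $T_n^{-1}u$ and $T_n^{-1}v$ has sides $nh\pm n^{2/3}d$. Its area is $r^2$, where $r=nh\sqrt{1-\theta^2}$ and $\theta=d/(n^{1/3}h)$. Since $\Pi$ is invariant in law under $(a,b)\mapsto(\kappa a,b/\kappa)$ for $\kappa>0$,
\begin{equation}\label{e:law}
\W(u,v)+Q(d,h)\overset{d}{=}n^{-1/3}\big(L(r)-2r\big),\qquad
Q(d,h):=2n^{2/3}h\big(1-\sqrt{1-\theta^2}\big).
\end{equation}
On $[-1,1]$, the function $1-\sqrt{1-\theta^2}$ is at most $\theta^2$, and its second derivative is at least one in the interior. Therefore
\begin{equation}\label{e:Q}
0\le Q(d,h)\le 2d^2/h,\qquad\text{and}\qquad d\mapsto Q(d,h)-d^2/h\ \text{ is convex}.
\end{equation}

\begin{lemma}\label{l:tail}
There is a constant $K\ge1$ with the following properties. Let $u\preceq v$ and $v-u=(d,h)$.
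\begin{itemize}
\item[(i)] If $1\le\ell\le nh$, then $\P\big(|\W(u,v)+Q(d,h)|>Kh^{1/3}\ell^{2/3}\big)\le e^{-\ell}$.
\item[(ii)] If $d=0$ and $1\le\ell\le nh/K$, then $\P\big(\W(u,v)\ge h^{1/3}\ell^{2/3}\big)\ge e^{-K\ell}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $y=K(nh)^{1/3}\ell^{2/3}\ge K\ell$. By \eqref{e:law}, we must bound $\P(|L(r)-2r|>y)$ for $r\le nh$. If $y\ge6r$, the event forces $L(r)\ge k:=\lceil y\rceil$. The expected number of increasing $k$-chains in $[0,r]^2$ is
\[
r^{2k}/(k!)^2\le(er/k)^{2k}\le e^{-k}\le e^{-\ell}.
\]
If $y<6r$, then $r>K/6$. For large $K$, Theorem~\ref{t:bdj}(b) applies with $s=c_0yr^{-1/3}/6\ge(c_0K/6)\ell^{2/3}$, and gives a bound of at most $e^{-\ell}$.

(ii) Cut the segment $uv$ into $k=\lceil\ell\rceil\le2\ell$ equal pieces. Their point-to-point weights are independent, and each corresponds to $r=nh/k\ge K/2$. For large $K$, Theorem~\ref{t:bdj}(a) shows that each is at least $(h/k)^{1/3}$ with probability at least a universal $p_0>0$. By \eqref{e:super}, $\W(u,v)\ge h^{1/3}k^{2/3}$ with probability at least $p_0^{2\ell}$. Take $K\ge2\log p_0^{-1}$.
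\end{proof}

\section{Basic tools}\label{s:tools}

\subsection{Exchanging paths}
If $f$ and $g$ are paths with the same lifetime, then so are their minimum $f\wedge g$ and maximum $f\vee g$. At each time, the new pair occupies the same two positions as the old pair. Hence
\begin{equation}\label{e:swap}
\W(f\wedge g)+\W(f\vee g)=\W(f)+\W(g).
\end{equation}

\begin{lemma}\label{l:order}
The restriction of an optimal path to a subinterval is optimal. If $f$ and $g$ are optimal paths with the same lifetime, and $f\le g$ at both of its ends, then $f\vee g$ is an optimal path with the endpoints of $g$.
\end{lemma}

\begin{proof}
An improvement of a subpath would improve the whole path. In the second claim, $f\wedge g$ has the endpoints of $f$, so $\W(f\wedge g)\le\W(f)$. By \eqref{e:swap}, $\W(f\vee g)\ge\W(g)$.
\end{proof}

\subsection{The six-weight inequality}
For a function $f$ on $I=[t_1,t_2]$, define the midpoint displacement
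\[
\Delta_If=f\Big(\frac{t_1+t_2}2\Big)-\frac{f(t_1)+f(t_2)}2 .
\]

\begin{lemma}\label{l:six}
Let $u\preceq v$ and $a>0$. Set $u'=u+(a,0)$, $v'=v+(a,0)$ and $p=(u'+v')/2$. If an optimal path $f$ from $u$ to $v$, with lifetime $I$, has $\Delta_If\ge a$, then $u\preceq p\preceq v$ and
\begin{equation}\label{e:six}
\W(u,v)+\W(u',p)+\W(p,v')\le\W(u,p)+\W(p,v)+\W(u',v').
\end{equation}
\end{lemma}

\begin{proof}
Since $u'v'$ is a translate of $uv$, we have $u'\preceq p\preceq v'$. Let $g$ be the concatenation of optimal paths from $u'$ to $p$ and from $p$ to $v'$. The left side of \eqref{e:six} is $\W(f)+\W(g)$. We have $f\le g$ at the ends of $I$, and $f\ge g$ at its midpoint. So $f\wedge g$ runs from $u$ through $p$ to $v$, while $f\vee g$ runs from $u'$ to $v'$. Now apply \eqref{e:swap}.
\end{proof}

\begin{corollary}\label{c:mid}
Let $n>0$ and $\ell\ge1$, and let $u\preceq v$ span a time interval $I$ of length $h$. Then
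\[
\P\big(\text{some optimal path $f$ from $u$ to $v$ has }\Delta_If\ge2Kh^{2/3}\ell^{1/3}\big)\le6e^{-\ell}.
\]
\end{corollary}

\begin{proof}
Write $v-u=(d,h)$, and use Lemma~\ref{l:six} with $a=2Kh^{2/3}\ell^{1/3}$. The event is empty unless the deterministic condition $u\preceq p\preceq v$ holds. That condition forces $a\le n^{1/3}h/2$, and so $\ell\le nh/2$. Thus Lemma~\ref{l:tail}(i) applies to all six weights in \eqref{e:six}. Outside an event of probability $6e^{-\ell}$, each is within $Kh^{1/3}\ell^{2/3}$ of the corresponding value of $-Q$. The left side of \eqref{e:six} then exceeds the right by at least
\[
Q\big(\tfrac d2+a,\tfrac h2\big)+Q\big(\tfrac d2-a,\tfrac h2\big)-2Q\big(\tfrac d2,\tfrac h2\big)-6Kh^{1/3}\ell^{2/3}
\ \ge\ \frac{4a^2}h-6Kh^{1/3}\ell^{2/3}\ >\ 0,
\]
where we used the convexity in \eqref{e:Q}. So \eqref{e:six} fails.
\end{proof}

\subsection{From midpoints to a modulus of continuity}
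A \emph{dyadic interval of level $k\ge0$} is one of the form $[j2^{-k},(j+1)2^{-k}]$ with $j\in\Z$.

\begin{lemma}\label{l:dyadic}
Let $\alpha\in\{1/3,2/3\}$, $\lambda\ge1$ and $b_k=2^{-\alpha k}(\lambda+k)^{1-\alpha}$. Suppose that $f\in C[0,1]$ satisfies $|f(1)-f(0)|\le b_0$, and $|\Delta_If|\le b_k$ for every $k\ge0$ and every dyadic $I\subseteq[0,1]$ of level $k$. Then
\[
|f(z+t)-f(z)|\le Ct^\alpha(\lambda+\log t^{-1})^{1-\alpha}\qquad\text{for }0\le z<z+t\le1 .
\]
\end{lemma}

\begin{proof}
Let $f_k$ interpolate $f$ linearly on $2^{-k}\Z$. On each dyadic $I$ of level $k$, the difference $f_{k+1}-f_k$ is a tent of height $\Delta_If$. It is therefore bounded by $b_k$ and is $2^{k+1}b_k$-Lipschitz. Choose $m$ with $2^{-m-1}<t\le2^{-m}$. Since $\lambda+k\le(\lambda+m)(1+|k-m|)$,
\[
|f(z+t)-f(z)|\le tb_0+2\sum_{k\ge0}b_k\min\{2^{k-m},1\}
\le3b_m\sum_{k\ge0}(1+|k-m|)2^{-|k-m|/3}\le Cb_m .\qedhere
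\]
\end{proof}

\section{The exponents $(2/3,1/3)$ for one polymer: Proof of Theorem~\ref{t:one}}\label{s:one}

The theorem follows from a bound that holds for every value of $n$.

\begin{proposition}\label{p:mod}
There is a constant $C_1\ge1$ such that, for all $n,H>0$ and $\lambda\ge1$, the following holds with probability at least $1-e^{-\lambda}$. Every optimal path $f$ from $(0,0)$ to $(0,H)$ satisfies
\begin{equation}\label{e:holder}
|f(z+t)-f(z)|\le C_1t^{2/3}\big(\lambda+\log(H/t)\big)^{1/3}\qquad\text{for }0\le z<z+t\le H .
\end{equation}
\end{proposition}

The right side increases with $t\in(0,H]$, so \eqref{e:holder} implies that $\|f\|_\infty\le C_1H^{2/3}\lambda^{1/3}$.

The subpaths of $f$ have random endpoints. We first extend Corollary~\ref{c:mid} to cover them, by rounding the endpoints to a mesh.

\begin{lemma}\label{l:mesh}
Let $I$ be an interval of length $h\le1$, and let $R,\ell\ge1$. With probability at least $1-CR^2h^{-4/3}e^{-\ell}$, every optimal path $f$ with lifetime $I$ and both end values in $[-R,R]$ has $|\Delta_If|\le3Kh^{2/3}\ell^{1/3}$.
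\end{lemma}

\begin{proof}
Every path has $|\Delta_If|\le n^{1/3}h$, so we may assume that $nh\ge1$. Let
\[
\delta=\frac{n^{1/3}h}{\lceil(nh)^{1/3}\rceil}\in\big[\tfrac12h^{2/3},h^{2/3}\big].
\]
Suppose that $f$ is optimal, has end values in $[-R,R]$, and has $\Delta_If>3Kh^{2/3}\ell^{1/3}$. Round both end values up to $\delta\Z$, obtaining points $u$ and $v$. We still have $u\preceq v$, because $n^{1/3}h$ is a multiple of $\delta$. Let $g$ be optimal from $u$ to $v$. By Lemma~\ref{l:order}, $f\vee g$ is also optimal from $u$ to $v$, and
\[
\Delta_I(f\vee g)\ge\Delta_If-\delta\ge2Kh^{2/3}\ell^{1/3}.
\]
There are at most $CR^2h^{-4/3}$ possible pairs $(u,v)$, and Corollary~\ref{c:mid} applies to each. Negative displacements are handled by reflection.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mod}]
By scaling, we may take $H=1$. Let $b_k=2^{-2k/3}(\lambda+k)^{1/3}$, and note that $\sum_{k\ge0}b_k\le\lambda\sum_{k\ge0}(1+k)2^{-2k/3}\le8\lambda$. For a constant $A\ge1$, apply Lemma~\ref{l:mesh} to each dyadic $I\subseteq[0,1]$, with $R=24KA\lambda$ and $\ell=A^3(\lambda+k)$, where $k$ is the level of $I$. The total probability of failure is at most
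\[
C(24KA\lambda)^2\sum_{k\ge0}2^{7k/3}e^{-A^3(\lambda+k)}.
\]
Fix $A$ so large that this is at most $e^{-\lambda}$ for all $\lambda\ge1$.

Suppose that no failure occurs, and let $f$ be optimal from $(0,0)$ to $(0,1)$. We claim that, for every $k\ge0$,
\[
|f|\le3KA\sum_{j<k}b_j\le R\qquad\text{on }2^{-k}\Z\cap[0,1].
\]
This is clear for $k=0$. If it holds for $k$, then the restriction of $f$ to a dyadic $I$ of level $k$ is an optimal path with end values in $[-R,R]$. So $|\Delta_If|\le3KAb_k$, which gives the claim for $k+1$. These bounds on $\Delta_If$ thus hold at every level, and Lemma~\ref{l:dyadic}, applied to $f/(3KA)$, yields \eqref{e:holder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
Let $\mathcal K_\lambda$ be the set of $f\in C[0,1]$ that vanish at $0$ and satisfy \eqref{e:holder} with $H=1$. It is compact by the Arzel\`a--Ascoli theorem, and $\P(\rho_n\in\mathcal K_\lambda)\ge1-e^{-\lambda}$ for all $n$. This proves (a). By the Portmanteau theorem, $\P(\rho_*\in\mathcal K_\lambda)\ge1-e^{-\lambda}$. So $\rho_*$ almost surely lies in some $\mathcal K_\lambda$, which gives (b) with $C=C_1$.
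\end{proof}

\section{The exponents $(2/3,1/3)$ for short polymers: Proof of Theorem~\ref{t:two}}\label{s:two}

For the lower bound, we give the event of Proposition~\ref{p:low} many independent chances to occur. For the upper bound, we trap each short polymer between two members of a mesh of polymers with vertical chords. Throughout, $t$ is small.

\begin{proof}[Proof of Theorem~\ref{t:two}]
\emph{Lower bound.} Let $s=\big((2c^*)^{-1}\log t^{-1}\big)^{1/3}$. The pairs $(0,it),(0,(i+1)t)$, for $0\le i<\lfloor t^{-1}\rfloor$, are $t$-admissible, and their polymers are determined by disjoint strips. For large $n$, Proposition~\ref{p:low} gives
\[
\P\big(\MTF_n(t)<st^{2/3}\big)\le(1-t^{1/2})^{\lfloor1/t\rfloor},
\]
which tends to zero with $t$.

\emph{Upper bound.} Let $a=2C_1t^{2/3}(\log t^{-1})^{1/3}$. Consider the endpoint pairs
\[
(ja,it),\ (ja,(i+2)t),\qquad i,j\in\Z,\quad0\le i\le t^{-1},\quad|j|\le a^{-1}+2 .
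\]
There are at most $Ct^{-5/3}$ of them. Apply Proposition~\ref{p:mod} to each, with $H=2t$ and $\lambda=2\log t^{-1}$. With probability at least $1-Ct^{1/3}$, every optimal path between any such pair stays in the corresponding interval $[(j-1)a,(j+1)a]$. Assume that this occurs.

Let $\rho$ be a polymer with $t$-admissible endpoints $(x_1,t_1)$ and $(x_2,t_2)$. Put $x=\max\{x_1,x_2\}$, $i=\lfloor t_1/t\rfloor$ and $j=\lceil x/a\rceil+1$. Let $g$ be optimal for the pair indexed by $(i,j)$. Its lifetime contains $[t_1,t_2]$, and $g\ge(j-1)a\ge x$. By Lemma~\ref{l:order}, replacing $g$ by $\rho\vee g$ on $[t_1,t_2]$ produces another optimal path for the same pair. Hence $\rho\le(j+1)a\le x+3a$.

Symmetrically, $\rho\ge\min\{x_1,x_2\}-3a$. Thus $\TF(\rho)\le3a+\psi t$, which is at most $4a$ for small $t$.
\end{proof}

\section{The exponents $(1/3,2/3)$ for weight: Proof of Theorem~\ref{t:three}}\label{s:three}

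We begin with an estimate for one increment, whose proof is given in Section~\ref{ss:inc}.

\begin{lemma}\label{l:inc}
There are constants $c_2,C_2>0$ such that, if $1\le z<z+t\le2$ and $1+\log t^{-1}\le\ell\le c_2nt$, then
\[
\P\big(|Y_n(z+t)-Y_n(z)|>C_2t^{1/3}\ell^{2/3}\big)\le6e^{-\ell}.
\]
\end{lemma}

The lemma says nothing about very small $t$. On those scales, the monotonicity of $L$ suffices.

\begin{proposition}\label{p:wmod}
There is a constant $C_3$ such that, for any $\lambda\ge1$ and $\epsilon>0$, and all large $n$, the function $F=\Wgt_n$ satisfies
\begin{equation}\label{e:wmod}
|F(z+t)-F(z)|\le C_3t^{1/3}(\lambda+\log t^{-1})^{2/3}+\epsilon\qquad\text{for }1\le z<z+t\le2
\end{equation}
with probability at least $1-e^{-\lambda}$.
\end{proposition}

\begin{proof}
Let $b_k=2^{-k/3}(\lambda+k)^{2/3}$ and $m=\lceil\frac34\log_2n\rceil$. For large $n$, Lemma~\ref{l:inc} applies with $\ell=4(\lambda+k)$ to every dyadic interval in $[1,2]$ of level $k\le m$. Outside an event of probability $\sum_k6\cdot2^ke^{-4(\lambda+k)}\le e^{-\lambda}$, the increment of $Y_n$ over each such interval is at most $3C_2b_k$ in absolute value. Assume that this is so.

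Let $g$ interpolate $Y_n$ linearly on $2^{-m}\Z\cap[1,2]$. For dyadic $I$ of level $k$, we have $|\Delta_Ig|\le3C_2b_{k+1}\le6C_2b_k$ if $k<m$, and $\Delta_Ig=0$ otherwise. By Lemma~\ref{l:dyadic}, $g$ satisfies \eqref{e:wmod} with $\epsilon=0$ and a universal $C_3$.

The functions $Y_n(z)+2n^{2/3}z$ and $g(z)+2n^{2/3}z$ are nondecreasing and agree on the mesh. Together with \eqref{e:mod}, this gives
\[
\|\Wgt_n-g\|_\infty\le n^{-1/3}+3C_2b_m+2n^{2/3}2^{-m},
\]
which is less than $\epsilon/2$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:three}]
\emph{Tightness and the upper bound.} The variables $\Wgt_n(1)$ are tight by Theorem~\ref{t:bdj}(a). Tightness in $C[1,2]$ then follows from Proposition~\ref{p:wmod} and the standard criterion \cite[Theorem 7.3]{B}. Condition \eqref{e:wmod} defines a closed set, so $\Wgt_*$ satisfies it with probability at least $1-e^{-\lambda}$. Let $\epsilon\searrow0$ and then $\lambda\to\infty$. Almost surely, $\Wgt_*$ satisfies \eqref{e:wmod} with $\epsilon=0$ and some finite $\lambda$. In particular, $\limsup_{t\searrow0}M(t)\le C_3$.

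\emph{Lower bound.} For large $m\in\N$, let $\ell=(2K)^{-1}\log m$, $\beta_m=m^{-1/3}\ell^{2/3}$ and $z_i=1+i/m$. By \eqref{e:super},
\[
Y_n(z_{i+1})-Y_n(z_i)\ge\W\big((0,z_i),(0,z_{i+1})\big),\qquad0\le i<m .
\]
The weights on the right are independent. For large $n$, Lemma~\ref{l:tail}(ii) shows that each is at least $\beta_m$ with probability at least $m^{-1/2}$. By \eqref{e:mod} and the Portmanteau theorem,
\[
\P\Big(\max_{0\le i<m}\big(\Wgt_*(z_{i+1})-\Wgt_*(z_i)\big)<\beta_m/2\Big)\le(1-m^{-1/2})^m\le e^{-\sqrt m}.
\]
By the Borel--Cantelli lemma, almost surely, for every large $m$, one of these increments is at least $\beta_m/2$.

If $(m+1)^{-1}<t\le m^{-1}$, then $z_i+t$ is within $m^{-2}$ of $z_{i+1}$. By the upper bound, replacing $z_{i+1}$ by $z_i+t$ changes the increment by $O\big(m^{-2/3}(\log m)^{2/3}\big)=o(\beta_m)$. Hence $\liminf_{t\searrow0}M(t)\ge\frac12(2K)^{-2/3}$.
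\end{proof}

\subsection{One increment of the weight profile: Proof of Lemma~\ref{l:inc}}\label{ss:inc}
We trap the polymer at time $z-t$ between two deterministic points, and exchange it with a path that starts at one of them.

\begin{proof}[Proof of Lemma~\ref{l:inc}]
Set $o=(0,0)$, $q=(0,z)$ and $q'=(0,z+t)$. Let
\[
a=2C_1t^{2/3}\ell^{1/3},\qquad p_\pm=(\pm a,z-t),\qquad c_2=(2C_1)^{-3}.
\]
Then $a\le n^{1/3}t$, so $p_\pm\preceq q$ and $p_\pm\preceq q'$. Let $f$ be optimal from $o$ to $q'$. Apply Proposition~\ref{p:mod}, with $H=z+t\le2$ and $\lambda=\ell$, to the increment over $[z-t,z+t]$. With probability at least $1-e^{-\ell}$,
\[
|f(z-t)|\le C_1(2t)^{2/3}(\ell+\log t^{-1})^{1/3}\le a .
\]
Assume this. Put $p=p_+$ if $f(z)\ge0$, and $p=p_-$ otherwise. By continuity, an optimal path from $p$ to $q$ meets $f$. Exchanging the two paths after a meeting time gives a path from $o$ to $q$ and a path from $p$ to $q'$. So $\W(o,q')+\W(p,q)\le\W(o,q)+\W(p,q')$. Combining this with \eqref{e:super},
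\[
\W(q,q')\ \le\ Y_n(z+t)-Y_n(z)\ \le\ \max_{p\in\{p_-,p_+\}}\big(\W(p,q')-\W(p,q)\big).
\]
The five weights in these bounds have deterministic endpoints, duration $t$ or $2t$, and horizontal displacement at most $a$. By \eqref{e:Q} and Lemma~\ref{l:tail}(i), outside an event of probability $5e^{-\ell}$, each has absolute value at most
\[
2a^2/t+K(2t)^{1/3}\ell^{2/3}\le(8C_1^2+2K)\,t^{1/3}\ell^{2/3}.\qedhere
\]
\end{proof}

\section{Large transversal fluctuations: Proof of Proposition~\ref{p:low}}\label{s:low}

A heavy path lying outside a strip will draw every polymer out of that strip. We must therefore show that a heavy path can be kept outside. A neighbouring polymer serves as a barrier for this purpose, and it fails to do so with at most the probability that we are trying to bound below.

\begin{proof}[Proof of Proposition~\ref{p:low}]
By scaling and translation, take $t_1=0$ and $t_2=1$. Set
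\[
o=(0,0),\qquad p=(3s,1/3),\qquad q=(3s,2/3),\qquad o'=(0,1).
\]
If $\alpha_0\le1/9$, then $o\preceq p\preceq q\preceq o'$. Let $\eta$ be the probability that every optimal path $f$ from $o$ to $o'$ has $\|f\|_\infty\ge s$. Since polymers are optimal, it suffices to bound $\eta$ below. Define
\begin{align*}
U&=\max\{\W(f): f\text{ is a path from $o$ to $o'$ with $|f|<s$ throughout}\},\\
V&=\max\{\W(f): f\text{ is a path from $p$ to $q$ with $f>s$ throughout}\}.
\end{align*}

\emph{The barrier.} By translation invariance, with probability $1-\eta$ some optimal path $g$ from $(2s,0)$ to $(2s,1)$ stays in $(s,3s)$. On this event, let $f$ be optimal from $p$ to $q$. By Lemma~\ref{l:order}, the path $f\vee g$ on $[1/3,2/3]$ is optimal from $p$ to $q$, and it stays to the right of $s$. Hence
\begin{equation}\label{e:barrier}
\P\big(V\ne\W(p,q)\big)\le\eta .
\end{equation}

\emph{The detour.} Let $\mathsf G=\{U-\W(o,p)-\W(q,o')<109s^2\}$. We have $U\le\W(o,o')$, and $Q(\pm3s,1/3)\le54s^2$ by \eqref{e:Q}. Apply Lemma~\ref{l:tail}(i) with $\ell=2$ to $\W(o,o')$, $\W(o,p)$ and $\W(q,o')$. For $n\ge6$ and $s^2>6K$, this gives $\P(\mathsf G)\ge1-3e^{-2}>1/2$.

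The variable $V$ is determined by the points of $\Pi_n$ in $(s,\infty)\times[1/3,2/3)$, and $\mathsf G$ by the points outside this set. They are therefore independent. On $\mathsf G\cap\{V\ge109s^2\}$,
\[
\W(o,o')\ge\W(o,p)+V+\W(q,o')>U,
\]
so no optimal path from $o$ to $o'$ stays in $(-s,s)$. Using \eqref{e:barrier}, we find that
\[
\eta\ \ge\ \tfrac12\,\P(V\ge109s^2)\ \ge\ \tfrac12\Big(\P\big(\W(p,q)\ge109s^2\big)-\eta\Big).
\]
Thus $\eta\ge\frac13\P(\W(p,q)\ge109s^2)$. Finally, apply Lemma~\ref{l:tail}(ii) with $h=1/3$ and $\ell=3^{1/2}109^{3/2}s^3$. Its hypothesis $1\le\ell\le n/(3K)$ holds when $s_0\ge1$ and $\alpha_0$ is small enough. We obtain $\eta\ge\frac13e^{-K\ell}\ge e^{-c^*s^3}$ for a universal $c^*$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} P.~Agarwal. Lower bound for large local transversal fluctuations of geodesics in last passage percolation. arXiv:2311.00360.

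\bibitem{BDJ} J.~Baik, P.~Deift and K.~Johansson. On the distribution of the length of the longest increasing subsequence of random permutations. \emph{J. Amer. Math. Soc.} 12 (1999), 1119--1178.

\bibitem{BGZ} R.~Basu, S.~Ganguly and L.~Zhang. Temporal correlation in last passage percolation with flat initial condition via Brownian comparison. arXiv:1912.04891.

\bibitem{BSS19} R.~Basu, S.~Sarkar and A.~Sly. Coalescence of geodesics in exactly solvable models of last passage percolation. \emph{J. Math. Phys.} 60 (2019), 093301. Theorem numbering as cited in \cite{HS}.

\bibitem{BSS14} R.~Basu, V.~Sidoravicius and A.~Sly. Last passage percolation with a defect line and the solution of the slow bond problem. arXiv:1408.3464.

\bibitem{B} P.~Billingsley. \emph{Convergence of Probability Measures}. Second edition, Wiley, 1999.

\bibitem{DOV} D.~Dauvergne, J.~Ortmann and B.~Vir\'ag. The directed landscape. \emph{Acta Math.} 229 (2022), 201--285.

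\bibitem{DV} D.~Dauvergne and B.~Vir\'ag. The scaling limit of the longest increasing subsequence. arXiv:2104.08210.

\bibitem{EJS} E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen. Optimal-order exit point bounds in exponential last-passage percolation via the coupling technique. arXiv:2105.09402.

\bibitem{GH} S.~Ganguly and M.~Hegde. Optimal tail exponents in general last passage percolation via bootstrapping \& geodesic geometry. arXiv:2007.03594.

\bibitem{HS} A.~Hammond and S.~Sarkar. Modulus of continuity for polymer fluctuations and weight profiles in Poissonian last passage percolation. arXiv:1804.07843.

\bibitem{J} K.~Johansson. Transversal fluctuations for increasing subsequences on the plane. \emph{Probab. Theory Related Fields} 116 (2000), 445--456; arXiv:math/9910146.

\bibitem{KPZ} M.~Kardar, G.~Parisi and Y.-C.~Zhang. Dynamic scaling of growing interfaces. \emph{Phys. Rev. Lett.} 56 (1986), 889--892.

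\end{thebibliography}
\end{document}
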